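\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\T}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Necks of the minimal torus flow]{Necks of the minimal torus flow: a counterexample to the Ding--Li--Liu conjecture and the sharp energy decay rate}
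\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding, Li and Liu conjectured that when their flow for minimal tori degenerates, its image subconverges, away from the bubbles, to a closed cycle of geodesic segments. We disprove this. For a smooth metric on $T^3\times\RP^2$ we construct a solution with one bubble whose neck subconverges to an arc of a parabola along every sequence of times.

We also show that the conjecture holds for every closed target and any number of bubbles if $E(t)-E_\infty\le \frac1t+O(t^{-1-\kappa})$ for some $\kappa>0$. The constant $1$ is sharp, since for each $\lambda>1$ there is a counterexample with $t(E(t)-E_\infty)\to\lambda$. As applications, we prove the conjecture for all flows into surfaces and products of surfaces, and for flows with isolated bubbles into real analytic manifolds.
\end{abstract}
\maketitle

\section{Introduction}

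Let $(N,h)$ be a closed connected Riemannian manifold, isometrically embedded in a Euclidean space. For a map $u$ from a closed surface $(M,g)$ to $N$, let $E(u,g)=\frac12\int_M|\nabla_gu|^2dvol_g$ be its energy and $\tau(u,g)$ its tension field. A nonconstant critical point of $E$ with respect to both variables is a branched minimal immersion. Ding-Li-Liu \cite{DLL} searched for such points on $T^2=\R^2/\Z^2$ by a gradient flow, which Rupflin-Topping \cite{RT} extended to higher genus. For the flat metrics of unit area
\[
g_{a,b}=\frac1b\left((dx^1+a\,dx^2)^2+b^2(dx^2)^2\right),\qquad a\in\R,\ b>0,
\]
the flow reads
\begin{equation}\label{flow}
\frac{\partial u}{\partial t}=\tau(u,g_{a,b}),\qquad \frac{da}{dt}=-b^2\frac{\partial E}{\partial a},\qquad \frac{db}{dt}=-b^2\frac{\partial E}{\partial b}.
\end{equation}
By \cite{DLL}, solutions exist for all time and are smooth from some time $t_0$ on. We write
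\[
E(t)=E(u(t),g(t)),\qquad E_\infty=\lim_{t\to\infty}E(t),\qquad e(t)=E(t)-E_\infty,
\]
and we let $\rho(t)$ be the length of the shortest closed geodesic of $(T^2,g(t))$. The solution \emph{degenerates} if $\liminf_{t\to\infty}\rho(t)=0$.

\begin{thm}[Theorem 4.1 in \cite{DLL}; see also Theorem 1.13 in \cite{HRT}]
If a solution of \eqref{flow} degenerates, then along some sequence $t_n\to\infty$ it develops finitely many bubbles $\omega_i:S^2\to N$, with $E_\infty=\sum_iE(\omega_i)$. If $E_\infty=0$, then the image of $u(t)$ subconverges to a point or to a closed geodesic.
\end{thm}

In \cite[Remark 4.2]{DLL} it is conjectured that the last assertion survives bubbling: \textbf{away from the bubbles, the limit of the image should be a point, a closed geodesic, or at least a closed cycle of geodesic segments.} Huxol-Rupflin-Topping \cite[Remark 1.16]{HRT} also ask for a large class of situations in which the necks of the flow are geodesics.

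Earlier results on necks between bubbles concern sequences of maps. For harmonic maps the necks are geodesics, see \cite{CT,CLW}. Rupflin \cite[Theorem 1.4]{R} proved the same for maps from degenerating tori with $\|\tau\|_{L^2}=o(\rho^2)$, and showed that this rate is sharp. Li-Liu-Zhu \cite[Theorem 1.2]{LLZ} approached the conjecture through generalized energy identities and length formulas, again under decay hypotheses on the tension. To our knowledge, no such hypothesis has been verified along a flow \eqref{flow} that forms bubbles in the degenerate limit.

Our first result shows that the conjecture is false.

\begin{thm}\label{thm:counter}
For every $\lambda>1$ there are a smooth metric on $N=T^3\times\RP^2$ and a smooth solution of \eqref{flow} on $[0,\infty)$ with the following properties.
\begin{itemize}
\item[(1)] $t\rho(t)^2$ has a positive limit, $E_\infty=4\pi$, and $t\,e(t)\to\lambda$.
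\item[(2)] Every sequence $t_n\to\infty$ has a subsequence along which exactly one bubble $\omega$ forms and $u(t_n)(T^2)$ converges in the Hausdorff distance to $\omega(S^2)\cup\Gamma$. Here $\Gamma$ is an arc of a parabola in a flat totally geodesic $2$-torus of $N$, and it meets $\omega(S^2)$ only at its common end point. Its geodesic curvature vanishes nowhere, so it contains no geodesic segment.
\end{itemize}
The metric can be taken arbitrarily $C^\infty$-close to a product metric on $T^2\times S^1\times\RP^2$.
\end{thm}

Multiplying $N$ by a flat torus gives counterexamples in every dimension $\ge5$. To state the positive results we fix some terminology.

\begin{defn}\label{def:necks}
Maps $u_n:(T^2,g_n)\to N$ with $\rho_n\to0$ have \emph{geodesic necks} if, along a subsequence, $T^2$ can be cut along shortest closed geodesics into a bounded number of cylinders of two kinds.
\begin{itemize}
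\item[(a)] On a cylinder of the first kind, $u_n$ converges to a connected bubble tree, with no loss of energy and no necks.
\item[(b)] On a cylinder of the second kind, the energy tends to zero and $u_n$ is uniformly $o(1)$-close to a curve whose length or whose total geodesic curvature tends to zero.
\end{itemize}
The necks are \emph{finite} if these curves have bounded length.
\end{defn}

Finite geodesic necks give exactly the conjectured picture: the images converge to the bubbles together with a closed chain of geodesic segments joining them.

\begin{thm}\label{thm:rate}
Let $N$ be any closed Riemannian manifold, let $(u,g)$ be a degenerating solution of \eqref{flow}, and set $B(t)=\exp\int_{t_0}^te(t')dt'$.
\begin{itemize}
\item[(1)] If $\int^\infty B^{-1}dt=\infty$, for instance if $e(t)\le\frac1t+\frac1{t\log t}$ for large $t$, then $u(t_n)$ has geodesic necks for some $t_n\to\infty$.
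\item[(2)] If $B(t)=O(t)$, for instance if $e(t)\le\frac1t+O(t^{-1-\kappa})$ with $\kappa>0$, then $t_n$ can be chosen so that the necks are finite. The sum of their lengths is at most
\[
\lim_{n\to\infty}\Big(2\,\frac{d\rho^{-2}}{dt}(t_n)\Big)^{1/2},
\]
with equality if there is only one neck.
\item[(3)] If $\limsup_{t\to\infty}t\,e(t)<1$, then $t_n$ can be chosen so that all necks shrink to points.
\end{itemize}
\end{thm}

By Theorem \ref{thm:counter}, the term $\frac1t$ cannot be replaced by $\frac\lambda t$ for any $\lambda>1$.

Our last result has no hypothesis on the rate. We say that a solution has \emph{isolated bubbles} if the following holds whenever $t_n\to\infty$, $\rho(t_n)\to0$ and $E'(t_n)\to0$: two distinct bubbles forming along $t_n$ either have disjoint images, or have centres whose distance is at least $c_0\operatorname{diam}(T^2,g(t_n))$ for some $c_0>0$ independent of $n$. This is automatic if $E_\infty$ is less than twice the least energy of a nonconstant harmonic sphere.

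\begin{thm}\label{thm:true}
Let $(u,g)$ be a degenerating solution of \eqref{flow}. Suppose that
\begin{itemize}
\item[(1)] $N$ is a surface with any smooth metric, or more generally a Riemannian product of closed manifolds of dimension at most two; or
\item[(2)] $N$ is real analytic and the solution has isolated bubbles.
\end{itemize}
Then $u(t_n)$ has finite geodesic necks for some $t_n\to\infty$, and the length formula of Theorem \ref{thm:rate} holds. In particular the conjecture is true in these cases.
\end{thm}

\begin{rem}
The solutions in Theorem \ref{thm:counter} have a single bubble, so analyticity cannot be dropped from (2). Their targets are small perturbations of targets covered by (1). We do not settle the conjecture for analytic targets when the bubbles are not isolated, nor for general smooth targets of dimension three or four.
\end{rem}

\begin{rem}
We do not use \cite[Theorem 1.2(3)]{LLZ}. Its hypotheses $\|\tau\|_{L^2}=o(\rho)$ and $\|\tau\cdot\partial_su\|_{L^1}=o(\rho^3)$ need to be strengthened. As in \cite[Proposition 1.14]{HRT}, take any smooth closed curve $\gamma:\R/\Z\to N$ of constant speed and put $u=\gamma(\rho s)$, where $s$ is the length parameter along the torus. Then $\|\tau\|_{L^2}=O(\rho^2)$ and $\tau\cdot\partial_su=0$, but the limit is $\gamma$. Proposition \ref{prop:necks} below uses Rupflin's hypothesis instead.
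\end{rem}

The counterexample rests on the following mechanism. The energy of the bubble depends on its position in the target and decreases exponentially along a geodesic ray. The bubble slides along this ray and pulls the neck behind it. Meanwhile the energy of the neck stretches the domain, which weakens the resistance of the neck at just the rate at which the pull decays. The result is a stable translating parabola. To wind the ray into a closed manifold we adapt the warped products of Topping \cite{T2}, which were used for \eqref{flow} in the nondegenerate case by Kohout-Rupflin-Topping \cite{KRT}.

Theorem \ref{thm:rate} comes from the monotonicity of $\rho^{-4}e/B$. The role of the rate $1/t$ was first seen in the bubble-free argument of \cite{DLL}. For Theorem \ref{thm:true} we show that the energy of the bubble region is quantized up to a small error. For surfaces, our Lemma \ref{lem:quant} is a relative of the estimates of Topping \cite{T1} and Waldron \cite{W} for maps between round spheres, with a different proof. For analytic targets we use Simon's method \cite{S1} in an $H^1\cap L^\infty$ neighbourhood of a bubble, in the spirit of the work of Rupflin-Waldron-Woodward \cite{RWW} on finite time singularities.

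The paper is organized as follows. Section \ref{sec:energy} contains the energy estimates on a degenerating torus. Theorem \ref{thm:rate} is proved in Section \ref{sec:neck}, and Theorem \ref{thm:true} in Section \ref{sec:quant}. Section \ref{sec:example}, which can be read independently of these, proves Theorem \ref{thm:counter}.

\section{Energy estimates on degenerating tori}\label{sec:energy}

While $\rho<1$, the homotopy class of the shortest geodesic is unique up to sign. The system \eqref{flow} is invariant under $SL_2(\Z)$, so we may then assume $b=\rho^{-2}$. In the coordinates $s=bx^2$, $\theta=x^1+ax^2$ we have $bg=ds^2+d\theta^2$. This is a cylinder of length $b$ over $S^1=\R/\Z$, with its ends glued by a twist. Unless stated otherwise, norms and the tension $\tau$ refer to this rescaled metric, and $E(I)$ is the energy over $\{s\in I\}$. Set
\[
\T=\|\tau(u,g)\|_{L^2(T^2,g)},\qquad \Psi=\frac12\int(|u_s|^2-|u_\theta|^2)dsd\theta,\qquad \Theta=\int u_s\cdot u_\theta\,dsd\theta .
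\]
Along the flow we have
\begin{equation}\label{basic}
b'=b\Psi,\qquad a'=b\Theta,\qquad -E'=D:=\T^2+\Psi^2+\Theta^2 .
\end{equation}
We shall use the two small quantities
\[
m=\sqrt D+b^{-1},\qquad \delta=b^{-1/2}\T+b^{-2},\qquad\text{so that}\quad \|\tau\|_{L^2}\le\delta\le m\,b^{-1/2}.
\]
In this section $u$ is any smooth map with $E\le\Lambda$, $m\le1$ and $b$ large. Constants depend only on $N$ and $\Lambda$.

We first recall the standard estimates on regions of small energy, see \cite[Lemmas 2.1 and 2.2]{HRT} and \cite[Lemmas 2.1--2.3]{R}.

\begin{lem}\label{lem:small}
There is $\varepsilon_0=\varepsilon_0(N)>0$ with the following property. Let $v:I\times S^1\to N$ be smooth, with energy at most $\Lambda$ and $\|\tau(v)\|_{L^2}\le1$. Let $d(s)$ be the distance from $s$ to the set formed by $\partial I$ and the points $s'$ with $E(v;[s'-1,s'+1])\ge\varepsilon_0$. Write $C_j=[s-j,s+j]\times S^1$, and let $\bar v$ be the mean of $v$ on $C_2$. If $d(s)\ge4$, then
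\begin{gather*}
\int_{\{s\}\times S^1}|v_\theta|^2+\int_{C_1}|\nabla v_\theta|^2\le Ce^{-d(s)}+C\int_{I\times S^1}e^{-|s-s'|}|\tau(v)|^2ds'd\theta,\\
\|v-\bar v\|_{H^2(C_1)}\le C\big(\|\nabla v\|_{L^2(C_2)}+\|\tau(v)\|_{L^2(C_2)}\big).
\end{gather*}
\end{lem}

For the map $u$, let $\cA=\{s\in\R/b\Z:E([s-1,s+1])\ge\varepsilon_0\}$ and $d(s)=\min\{\dist(s,\cA),b\}$. Define the \emph{bubble region} and the \emph{neck region} by
\[
\cB=\{d<4\log b\},\qquad \cN=\{d\ge4\log b\}.
\]
The set $\cA$ is covered by at most $C$ intervals of length $4$. Hence $\cB$ and $\cN$ have at most $C$ components, and $|\cB|\le C\log b$. We apply Lemma \ref{lem:small} to the lift of $u$ over $[s-b,s+b]$ and integrate in $s$. Since $b^{-4}\le\delta^2$, this gives
\begin{equation}\label{angular}
\sup_{s\in\cN}\int_{\{s\}\times S^1}|u_\theta|^2+\int_{\cN\times S^1}\big(|u_\theta|^2+|\nabla u_\theta|^2\big)\le C\delta^2 .
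\end{equation}
Let $\phi=|u_s|^2-|u_\theta|^2-2i\,u_s\cdot u_\theta$ be the Hopf differential, and put $\phi_0(s)=\int_{S^1}\phi\,d\theta$.

\begin{lem}\label{lem:energy}
We have
\begin{gather}
\osc\phi_0+\|\phi-\phi_0\|_{L^1}\le C\delta,\qquad |\operatorname{Re}\phi_0|\le 2|\Psi|b^{-1}+C\delta\le Cb^{-1/2},\label{hopf}\\
|E(\cN)-\Psi|\le C\big(|\Psi|b^{-1}+\delta\big)\log b\le Cm^{4/3}.\label{neckenergy}
\end{gather}
For each component $I$ of $\cN$ there is $\theta_I$ such that the curve $\gamma(s)=u(s,\theta_I)$ satisfies
\begin{equation}\label{curve}
\|u-\gamma\|_{L^\infty(I\times S^1)}+\|u_s-\gamma'\|_{L^2(I\times S^1)}+\|\nabla_s\gamma'\|_{L^2(I)}\le C\delta ,
\end{equation}
where $\nabla_s$ is the covariant derivative.
\end{lem}

\begin{proof}
We have $(\partial_s+i\partial_\theta)\phi=2\tau\cdot(u_s-iu_\theta)$, and the right side has $L^1$-norm at most $C\delta$. Integration in $\theta$ bounds $\osc\phi_0$. The function $\phi-\phi_0$ is the convolution of the right side with the kernel $\frac12(\coth\pi(s+i\theta)-\operatorname{sgn}s)$, which is integrable on $\R\times S^1$. Since $\int_0^b\operatorname{Re}\phi_0\,ds=2\Psi$, we obtain \eqref{hopf}. Next,
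\[
E(\cN)=\Psi-\frac12\int_{\cB}\operatorname{Re}\phi_0\,ds+\int_{\cN\times S^1}|u_\theta|^2 .
\]
This gives \eqref{neckenergy}, because $mb^{-1/2}\log b\le Cmb^{-1/3}\le Cm^{4/3}$.

Finally, $|\nabla_su_s|\le|\tau|+|u_{\theta\theta}|$. By \eqref{angular} and Fubini's theorem, some $\theta_I$ gives the third bound in \eqref{curve}. The other two hold for every $\theta_I$, by \eqref{angular} and integration along the circles.
\end{proof}

\section{Refined neck analysis: convergence to geodesics}\label{sec:neck}

Part (1) of the next proposition is essentially contained in \cite{HRT}, and part (2) is due to Rupflin \cite{R}. We include the short proof because we need this particular decomposition and the length bound.

\begin{prop}\label{prop:necks}
Let $u_n:(T^2,g_n)\to N$ be smooth maps with bounded energy and $m_n\to0$. After passing to a subsequence, the following hold.
\begin{itemize}
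\item[(1)] $E(\cN_n)\to0$, and each component of $\cB_n$ satisfies Definition \ref{def:necks}(a).
\item[(2)] If $b_n\T_n\to0$, then $u_n$ has geodesic necks.
\item[(3)] If in addition $b_n\Psi_n\to W<\infty$, then the necks are finite. Their total length in the limit is at most $\sqrt{2W}$, with equality if $\cN_n$ is connected.
\end{itemize}
\end{prop}

\begin{proof}
We drop the index $n$. By \eqref{neckenergy}, $E(\cN)\to0$. On $\{d\le R\}$, with $R$ fixed, we apply the bubble tree theorem for maps with $\|\tau\|_{L^2}\to0$ on a fixed surface. It gives convergence with no loss of energy and no necks, see \cite[Theorem 1.5]{HRT}. On $\{R\le d\le4\log b\}$, Lemma \ref{lem:small} and \eqref{hopf} give
\[
\int_{\{s\}\times S^1}|\nabla u|^2=\operatorname{Re}\phi_0+2\int_{\{s\}\times S^1}|u_\theta|^2\le C\big(b^{-1/2}+e^{-d(s)}\big).
\]
So the energy and the oscillation on each component of this set are at most $C(b^{-1/4}\log b+e^{-R/2})$. Letting $n\to\infty$ and then $R\to\infty$ proves (1).

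For (2), parametrize the curves of \eqref{curve} by $x=s/b$. Then
\[
\int|\nabla_x\gamma_x|\,dx\le Cb^{3/2}\delta=C(b\T+b^{-1/2})\to0 .
\]
In particular the oscillation of $|\gamma_x|$ tends to zero. Along a subsequence, either $\max|\gamma_x|\to0$ or $\min|\gamma_x|$ is bounded away from zero. In the first case the length tends to zero. In the second, the total geodesic curvature is at most $\int|\nabla_x\gamma_x|/|\gamma_x|\,dx\to0$. If $\cA$ is empty, the same estimate over two periods shows that a limit of finite length is a point or a closed geodesic.

In (3), \eqref{neckenergy} gives $bE(\cN)\to W$. By \eqref{angular} and \eqref{curve}, it follows that $\sum_I\int|\gamma_x|^2dx\to2W$. The parameter intervals have total length $1-o(1)$, so the Cauchy--Schwarz inequality gives the bound. With one neck the speed is asymptotically constant, and equality holds.
\end{proof}

We now turn to the flow. First we dispose of the case $\liminf\rho=0<\limsup\rho$. In this case, for every large $M$ there are arbitrarily late time intervals $I$ on which $b$ crosses $[M,2M]$. By \eqref{basic},
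\[
\log2\le\int_I\sqrt D\,dt\le\big(\min_I\sqrt D\big)^{-1}\int_ID\,dt ,
\]
and $\int_ID\,dt\to0$ as $I$ moves to infinity. So there are $t_n\to\infty$ with $b\to\infty$ and $b\sqrt D\to0$, and Proposition \ref{prop:necks} applies with $W=0$. This proves Theorems \ref{thm:rate} and \ref{thm:true} in that case.

\emph{From now on we assume $\rho(t)\to0$.} Then \eqref{basic} holds with a fixed marking for large $t$. Also $e>0$, since otherwise the flow would become stationary.

\begin{lem}[Monotonicity formula]\label{lem:mono}
The quantity $Q=b^2e/B$ satisfies
\[
\frac{dQ}{dt}=-\frac{b^2}{B}\Big(\T^2+\Theta^2+(\Psi-e)^2\Big).
\]
\end{lem}

\begin{proof}
By \eqref{basic} and $B'=eB$, we have $Q'=b^2B^{-1}\big(2\Psi e-\T^2-\Psi^2-\Theta^2-e^2\big)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rate}}]
Since $Q\ge0$, Lemma \ref{lem:mono} shows that $Q$ is bounded and that
\[
F:=b^2\big(\T^2+\Theta^2+(\Psi-e)^2\big)
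\]
is integrable at infinity for the measure $dt/B$. If this measure is infinite, there are $t_n\to\infty$ with $F(t_n)\to0$. Along them $m\to0$ and $b\T\to0$, so Proposition \ref{prop:necks} gives (1). Moreover,
\begin{equation}\label{WQ}
b'=b\Psi=be+o(1)\quad\text{at }t_n,\qquad (be)^2=QB'\le CB' .
\end{equation}

Suppose $B\le C_1t$. As $B'>0$, we have $B'\le4C_1$ on at least half of each late interval $[T,2T]$. That half has $dt/B$-measure at least $1/(4C_1)$. So the set $\{B'\le4C_1\}$ has infinite measure, and we can choose $t_n$ in it. Then $b\Psi$ is bounded by \eqref{WQ}, and Proposition \ref{prop:necks}(3) gives (2).

In case (3) we have $B\le Ct^{\lambda}$ for some $\lambda<1$. Hence $B'=eB\to0$ and $W=0$.
\end{proof}

The next proposition reduces Theorem \ref{thm:true} to an estimate at a single time.

\begin{prop}\label{prop:reduce}
Suppose there are $\kappa\in(0,1)$, $m_0>0$ and $C$ such that
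\begin{equation}\label{gap}
e\le\Psi+Cm^{1+\kappa}\qquad\text{at all large times at which }m\le m_0 .
\end{equation}
Then the conclusion of Theorem \ref{thm:rate}(2) holds.
\end{prop}

\begin{proof}
If $\liminf b\sqrt D=0$, we apply Proposition \ref{prop:necks} with $W=0$. Otherwise $m\le C\sqrt D$ for large $t$. At a large time with $\sqrt D\le e$ we then have $m\le Ce\le m_0$, and \eqref{gap} gives $\sqrt D\ge e-Ce^{1+\kappa}$. The last inequality is trivial when $\sqrt D>e$. Hence
\[
\Big(\frac1e\Big)'=\frac{D}{e^2}\ge1-Ce^{\kappa}
\]
for all large $t$. This gives first $e\le C/t$ and then $1/e\ge t-Ct^{1-\kappa}$. Thus $e\le t^{-1}+Ct^{-1-\kappa}$, and Theorem \ref{thm:rate}(2) applies.
\end{proof}

\section{Energy quantization in the bubble region}\label{sec:quant}

By \eqref{neckenergy}, the estimate \eqref{gap} follows once we know $E(\cB)\le E_\infty+Cm^{1+\kappa}$. We prove this in the two cases of Theorem \ref{thm:true}.

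\subsection{Surfaces}
The following lemma needs no information about the bubbles or their scales.

\begin{lem}\label{lem:quant}
Let $N$ be a closed connected oriented surface of area $|N|$. Let $u$ be a smooth map from a flat torus to $N$ with $E(u)\le\Lambda$ and $\|\tau\|_{L^2}\le\epsilon$, where $\epsilon>0$. Then for every smooth subdomain $Z$,
\[
\dist\big(E(u;Z),|N|\Z\big)\le C(N,\Lambda)\Big(\|\phi\|_{L^1(Z)}+\epsilon^2|Z|+\operatorname{Length}(u|_{\partial Z})^2\Big).
\]
\end{lem}

\begin{proof}
Let $J$ be the complex structure of $N$, and set $\xi=u_s-Ju_\theta$ and $\eta=u_s+Ju_\theta$. Then
\begin{equation}\label{xieta}
\tfrac12|\nabla u|^2=\Jac u+\tfrac12|\eta|^2=-\Jac u+\tfrac12|\xi|^2,\qquad |\xi||\eta|=|\phi| ,
\end{equation}
and $\nabla_s\xi+J\nabla_\theta\xi=\tau=\nabla_s\eta-J\nabla_\theta\eta$.

\medskip\noindent\textbf{Step 1: A Bochner formula.} Put $P=|\xi|^2+\epsilon^2$ and $\alpha_i=\langle\nabla_i\xi,J\xi\rangle$. The equation for $\xi$ gives
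\[
\tfrac12\nabla\log P=X+P^{-1}(\alpha_\theta,-\alpha_s),\qquad X=P^{-1}\big(\langle\tau,\xi\rangle,\langle\tau,J\xi\rangle\big),\qquad \|X\|_{L^2}\le1 .
\]
Let $\varpi=\langle J\nabla_s\xi,\nabla_\theta\xi\rangle$. Then
\[
\partial_s\alpha_\theta-\partial_\theta\alpha_s=\langle R^N(u_s,u_\theta)\xi,J\xi\rangle+2\varpi,\qquad P_s\alpha_\theta-P_\theta\alpha_s=2|\xi|^2\varpi,\qquad 2\varpi=|\nabla\xi|^2-|\tau|^2 .
\]
Therefore $\frac12\Delta\log P=\operatorname{div}X+\mu$, where
\[
\mu=P^{-1}\langle R^N(u_s,u_\theta)\xi,J\xi\rangle+2\epsilon^2P^{-2}\varpi\ge-C|\nabla u|^2-\epsilon^{-2}|\tau|^2 .
\]
Since $\mu$ has integral zero over the torus, $\|\mu\|_{L^1}\le C$. The same argument applies to $\eta$, with $J$ replaced by $-J$. So the function
\[
w=\frac12\log\frac{|\xi|^2+\epsilon^2}{|\eta|^2+\epsilon^2}
\]
satisfies $\Delta w=\operatorname{div}X'+\mu'$ with $\|X'\|_{L^2}+\|\mu'\|_{L^1}\le C$. Testing this equation with $\max\{-1,\min\{w,1\}\}$, we get $\int_{\{|w|<1\}}|\nabla w|^2\le C$.

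\medskip\noindent\textbf{Step 2: Cutting along a short curve.} Let $Y=\|\phi\|_{L^1(Z)}+\epsilon^2|Z|$. On $\{w\le1\}$ we have $|\xi|\le3(|\eta|+\epsilon)$, and hence $|\xi|^2\le C(|\phi|+\epsilon^2)$. Likewise $|\eta|^2\le C(|\phi|+\epsilon^2)$ on $\{w\ge-1\}$. By the coarea formula,
\[
\int_{-1}^1\int_{Z\cap\{w=l\}}|\nabla u|\,d\mathcal H^1dl=\int_{Z\cap\{|w|<1\}}|\nabla w||\nabla u|\le CY^{1/2}.
\]
Choose a regular value $l\in(-1,1)$ of $w$ and of $w|_{\partial Z}$ for which the inner integral is at most $CY^{1/2}$. With $Z_\pm=Z\cap\{\pm(w-l)>0\}$, \eqref{xieta} gives
\[
E(u;Z)=\int_{Z_+}\Jac u-\int_{Z_-}\Jac u+O(Y).
\]

Now $\int_{Z_\pm}\Jac u=\int_N\deg(u,Z_\pm,y)\,dy$. The degree is an integer valued function on $N$. By Stokes' theorem, its total variation is at most
\[
\ell_\pm=\operatorname{Length}(u|_{\partial Z_\pm})\le CY^{1/2}+\operatorname{Length}(u|_{\partial Z}).
\]
Let $k_\pm\in\Z$ be a median of the degree. The isoperimetric inequality on $N$, applied to each level set and summed, gives $\int_N|\deg-k_\pm|\le C\ell_\pm^2$. The lemma follows.
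\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:true}(1)}]
Write $N=N_1\times\dots\times N_k$ and $u=(u^1,\dots,u^k)$. We regard a circle factor as a closed geodesic in a flat $2$-torus, so we may assume that each $N_i$ is a surface.

The first estimate in \eqref{hopf} holds for the Hopf differential $\phi^i$ of each $u^i$. Since $E(\cN)\le Cm$ and $|\cN|\ge b/2$, we have $|\phi^i_0(s)|\le Cm/b$ for some $s$. Therefore
\[
\|\phi^i\|_{L^1(\cB\times S^1)}\le C(m/b+\delta)\log b\le Cm^{4/3}.
\]
By \eqref{angular}, the boundary circles of $\cB\times S^1$ are mapped to curves of length at most $C\delta$. Lemma \ref{lem:quant} with $\epsilon=\delta$ shows that $E(u^i;\cB)$ lies within $Cm^{4/3}$ of $|N_i|\Z$. If $N_i$ is not orientable, we first lift $u^i$ to a map from a double cover of the torus to the orientation cover. This doubles both the energy and the area, so the conclusion is the same.

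By \eqref{neckenergy}, for small $m$ the number $E-\Psi$ lies within $Cm^{4/3}$ of the locally finite set $\sum_i|N_i|\Z_{\ge0}$. If $t$ is large and $m$ is small, then $E-\Psi$ is also close to $E_\infty$, so the nearby element of this set is $E_\infty$. This is \eqref{gap} with $\kappa=1/3$, and Proposition \ref{prop:reduce} applies.
\end{proof}

\subsection{Analytic targets}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:true}(2)}]
If \eqref{gap} fails for all choices of the constants, then there are $t_n\to\infty$ with $m\to0$ and $e-\Psi>nm^{1+1/n}$. We pass to a subsequence as in Proposition \ref{prop:necks}(1) and drop the index $n$. The energies of the bubbles add up to $E_\infty$.

Each component of $\cB$ has length $o(b)$ and carries a connected bubble tree. Since the bubbles are isolated, it carries exactly one bubble. To reach a contradiction, it suffices to prove for each component $\cB'$, with bubble $\omega$, that
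\begin{equation}\label{onebubble}
|E(\cB')-E(\omega)|\le Cm^{1+\kappa}
\end{equation}
for some $\kappa>0$ and $C$ independent of $n$.

\medskip\noindent\textbf{Step 1: Capping off the necks.} Let $I$ be a component of $\cN$ and $\gamma$ its curve. By \eqref{neckenergy} and \eqref{curve}, $\int_I|\gamma'|^2\le Cm$. By isolation, either $|I|\ge c_0b$, or $\gamma$ joins two disjoint compact sets in the limit. In the second case $c_0\le\int_I|\gamma'|\le C(m|I|)^{1/2}$. So in both cases $|I|^{-1}\le Cm$, and
\[
\sup_I|\gamma'|\le|I|^{-1/2}\|\gamma'\|_{L^2}+|I|^{1/2}\|\nabla_s\gamma'\|_{L^2}\le Cm .
\]
Put $\mu=\min\{m,b^{-1/4}\}$. Using also \eqref{angular} and \eqref{hopf}, we get $\|\nabla u\|_{L^2}\le C\mu$ on every subcylinder of $I\times S^1$ of bounded length.

By the $H^2$-estimate of Lemma \ref{lem:small}, we can interpolate between $u$ and a constant on both sides of $\cB'$ and project to $N$. This gives a map $v:\R\times S^1\to N$ which equals $u$ over $\cB'$, is locally constant outside a cylinder $Z$ of length at most $C\log b$, and satisfies
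\begin{equation}\label{cap}
\|\tau(v)\|_{L^2(Z)}\le C\mu,\qquad |E(v)-E(\cB')|\le C\mu^2 .
\end{equation}
Translate so that $0\in\cA\cap\cB'$, and use $z=e^{2\pi(s+i\theta)}$ to view $v$ as a map on $S^2=\mathbb C\cup\{\infty\}$. By Proposition \ref{prop:necks}(1), there are $z_n$ in a compact subset of $\mathbb C\setminus\{0\}$ and $\lambda_n\in(0,1]$ such that $v(z_n+\lambda_n\,\cdot)\to\omega$ in $H^1\cap C^0(S^2)$. Below, $H^1$-norms refer to this rescaled sphere, while $L^2(Z)$ refers to $dsd\theta$.

\medskip\noindent\textbf{Step 2: Finite dimensional reduction.} Write $v(z_n+\lambda_n\,\cdot)=\exp_\omega V$, and let $\cE(V)=E(\exp_\omega V)$. Let $K$ be the kernel of the Jacobi operator of $\omega$. We use the Lyapunov--Schmidt reduction of \cite{S1}, see also \cite[\S\S3.12--3.14]{S2}. For small $k\in K$ it provides a section $V_k$ whose $L^2$-projection to $K$ is $k$, such that $\|V_k\|_{C^2}\le C|k|$ and $d\cE(V_k)$ vanishes on $K^\perp$. The function $k\mapsto\cE(V_k)$ is analytic, so by \L ojasiewicz's inequality there is $\beta\in(1,2]$ with
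\begin{equation}\label{loj}
|\cE(V_k)-\cE(0)|\le C\,\big\|d\cE(V_k)|_K\big\|^{\beta}.
\end{equation}

Let $k$ be the projection of $V$, and put $w=V-V_k\in K^\perp$. Then $w\to0$ in $H^1\cap C^0$. The integrand of $\cE$ is a quadratic polynomial in $\nabla V$, with coefficients depending smoothly on $V$. Hence, for every section $\chi$, and uniformly for $l\in[0,1]$,
\begin{equation}\label{taylor}
\big|d^2\cE(V_k+lw)[w,\chi]-d^2\cE(0)[w,\chi]\big|\le o(1)\|w\|_{H^1}\|\chi\|_{H^1}+C\|w\|_{H^1}^2\|\chi\|_{L^\infty}.
\end{equation}
Let $w^-$ be the component of $w$ in the finite dimensional negative space of the Jacobi operator, and let $\tilde w=w-2w^-$. Then $d^2\cE(0)[w,\tilde w]\ge c_0\|w\|_{H^1}^2$ and $\|\tilde w\|_{L^\infty}\to0$. By \eqref{cap} and conformal invariance, $|d\cE(V)[\chi]|\le C\mu\|\chi\|_{L^2(Z)}$. We use \eqref{taylor} with $\chi=\tilde w$, with $\chi\in K$, and with $\chi=w$. This gives
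\begin{equation}\label{three}
\begin{gathered}
\|w\|_{H^1}^2\le C\mu\|\tilde w\|_{L^2(Z)},\qquad \big\|d\cE(V_k)|_K\big\|\le C\big(\mu\log b+\|w\|_{H^1}\big),\\
|\cE(V)-\cE(V_k)|\le C\|w\|_{H^1}^2 .
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Step 3:} We claim that, however small $\lambda_n$ is,
\begin{equation}\label{poincare}
\|\tilde w\|_{L^2(Z)}\le C\big(\|w\|_{H^1}+b^{-1}\big)\log b .
\end{equation}
Since $\|w^-\|_{L^\infty}\le C\|w\|_{H^1}$, it suffices to treat $w$. Let $r=|z-z_n|$, let $\bar w(r)$ be the mean of $w$ on the circle of radius $r$, and fix a small $r_0>0$. We have
\[
|\bar w(\lambda_nr_0)|\le C\|w\|_{H^1},\qquad |\bar w(r)-\bar w(r')|\le|\log(r/r')|^{1/2}\|\nabla w\|_{L^2},
\]
and the Poincar\'e inequality on $Z$ gives $\|w-\bar w(r_0)\|_{L^2(Z)}\le C\|\nabla w\|_{L^2}\log b$. These estimates prove the claim if $\lambda_n\ge b^{-26}$. Otherwise they reduce it to showing that $\osc w\le C/b$ on the annulus $\{b^{13}\lambda_n\le r\le b^{-13}\}$.

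For a fixed large $R$, the energy of $v$ in $\{R\lambda_n\le r\le r_0\}$ is less than $\varepsilon_0$. We apply Lemma \ref{lem:small} there in logarithmic polar coordinates. In these coordinates $|\tau|^2$, as a measure, acquires a factor $O(r^2)$. So the angular energy on the circle of radius $r$ is at most $C(r+\lambda_n/r)^{1/2\pi}$. By the Pohozaev identity on the disc of radius $r$, the radial and angular energies on that circle differ by at most $Cr$. Integrating the square root of these bounds in $\log r$, we find that $v$ oscillates by at most $Cb^{-13/4\pi}\le C/b$ on the annulus. The same is true of $\omega$ and $V_k$, which are uniformly Lipschitz on $S^2$. Since $V$ is a smooth function of $(\omega,v)$, the claim follows.

\medskip
For every $\epsilon\in(0,1)$ we have $\mu\log b\le C_\epsilon m^{1-\epsilon}$, and also $b^{-1}\le m$. So \eqref{three} and \eqref{poincare} give $\|w\|_{H^1}\le Cm^{1-\epsilon}$. Together with \eqref{loj} this yields $|E(v)-E(\omega)|\le Cm^{\beta(1-\epsilon)}$. For small $\epsilon$, \eqref{cap} now gives \eqref{onebubble}. Hence \eqref{gap} holds, and Proposition \ref{prop:reduce} completes the proof.
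\end{proof}

\section{Evolution of a torus with a non-geodesic neck}\label{sec:example}

In this section we prove Theorem \ref{thm:counter}. Given $\lambda>1$, we fix positive constants $c,v,L$ by
\begin{equation}\label{constants}
1+c^{-2}=\lambda,\qquad v\,(c^{-1}+c^{-3})=\tfrac14,\qquad L^2=2cv-\tfrac1{12}v^2 .
\end{equation}
The last expression is positive because $v\le c/4$.

\subsection{The target}
Let $\Sigma$ be a smooth Riemannian $2$-torus that contains the cylinder
\[
\{(\vartheta,r)\in\R/2\pi\Z\times(-1,1)\},\qquad g_\Sigma=d\vartheta^2+(dr+r^2d\vartheta)^2 .
\]
The vector fields $\partial_\vartheta-r^2\partial_r=\nabla\vartheta$ and $\partial_r$ are orthonormal. The first is a gradient of unit length, so its integral curves are geodesics. Among them are the circle $\{r=0\}$ and the spiral $p\mapsto(\vartheta,r)=(p,1/p)$, parametrized by arc length.

Fix a small $\eta>0$ and a cut-off function $\chi_0:\R\to[0,1]$ with $\chi_0=1$ on $(-\infty,1]$ and $\chi_0=0$ on $[2,\infty)$. Define
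\[
f=1+\frac{\chi_0(r/\eta)}{4\pi c}\exp\Big(-\frac cr+c\sin\Big(\frac1r-\vartheta\Big)\Big)\quad\text{for }0<r<1,
\]
and $f=1$ elsewhere on $\Sigma$. The function $f-1$ is smooth and vanishes to infinite order on $\{r=0\}$, so $f\to1$ in $C^\infty$ as $\eta\to0$. On the part $p>1/\eta$ of the spiral we have
\[
f=f(p)=1+\frac{e^{-cp}}{4\pi c},\qquad \partial_rf=0 .
\]
Thus $\nabla f$ is tangent to the spiral there. Let
\[
N=\Sigma\times(\R/L\Z)\times\RP^2,\qquad h=g_\Sigma+dq^2+f\,g_{\RP^2},
\]
where $g_{\RP^2}$ has curvature one. Then $\{p>1/\eta\}\times(\R/L\Z)\times\RP^2$, with the metric $dp^2+dq^2+f(p)g_{\RP^2}$, is totally geodesic in $N$.

\subsection{The reduced system}
Write $x=x^2$ and $y=x^1$. We look for a solution in this submanifold with $a=0$ and
\[
u=\Big(p(x,t),\ Lx,\ \big[\sin\varphi(x,t)\,e^{2\pi iy},\ \cos\varphi(x,t)\big]\Big).
\]
Here $p$ is even and $1$-periodic in $x$, while $\varphi(-x)=\pi-\varphi(x)$ and $\varphi(x+1)=\varphi(x)+\pi$. In particular $\varphi(-\frac12)=0$, $\varphi(0)=\frac\pi2$ and $\varphi(\frac12)=\pi$. Let $z=2\pi bx$. Integrals are taken over $|x|\le\frac12$, that is, over $|z|\le\pi b$, and time derivatives are taken at fixed $x$. We have $\Theta=0$, and \eqref{flow} becomes
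\begin{equation}\label{system}
\begin{cases}
p_t=b^{-1}p_{xx}-2\pi^2b\,f'(p)\,(\varphi_z^2+\sin^2\varphi),\\[2pt]
\varphi_t=4\pi^2b\,\big(\varphi_{zz}+(\log f)_z\varphi_z-\sin\varphi\cos\varphi\big),\\[2pt]
b_t=W:=\frac12L^2+\frac12\int p_x^2\,dx+\pi b\int f\,(\varphi_z^2-\sin^2\varphi)\,dz .
\end{cases}
\end{equation}

This system preserves the symmetries. Since $f'<0$, the minimum of $p$ does not decrease, so $p>1/\eta$ is preserved. We have $|b_t|\le bE(0)$, and on bounded time intervals the energy bounds $p_x$ and $\varphi_x$ in $L^2$. In one space dimension this bound is subcritical. Hence smooth initial data give a smooth solution for all $t\ge0$.

We introduce
\begin{gather*}
\sigma=\int_0^t\frac{dt'}b,\qquad P=p-\frac1c\log b,\qquad G=b(E-4\pi),\qquad Y=b\T,\\
\zeta=\varphi_z-\sin\varphi,\qquad d\nu=\tfrac14(\varphi_z^2+\sin^2\varphi)\,dz .
\end{gather*}
Since $\int\varphi_z\sin\varphi\,dz=2$, the equations \eqref{system} and \eqref{basic} give
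\begin{gather}
P_\sigma=P_{xx}+e^{-cP}\frac{d\nu}{dx}-\frac Wc,\qquad (\log b)_\sigma=W,\label{Peq}\\
G=\frac12L^2+\frac12\int P_x^2\,dx+\pi b\int\zeta^2dz+\frac1c\int e^{-cP}d\nu,\label{Gdef}\\
G_\sigma+Y^2=W(G-W)\le G^2/4 .\label{Geq}
\end{gather}

As $b\to\infty$, we shall see that $\nu$ tends to the Dirac mass $\delta_0$ and that the last term of $W$ is negligible. The limit of \eqref{Peq} has the stationary solution
\[
P_*(x)=-\frac1c\log v-\frac v2\,x(1-x),\qquad 0\le x\le1,
\]
extended periodically. Indeed, by \eqref{constants},
\begin{equation}\label{Pstar}
P_*''=v-v\delta_0,\qquad e^{-cP_*(0)}=v,\qquad \frac12L^2+\frac12\int(P_*')^2dx=cv .
\end{equation}
The corresponding value of $G$ is $G_*=cv+v/c$. We shall prove that $P$ converges to $P_*$.

\subsection{The shape of the bubble}
Let $\varphi_0(z)=2\arctan e^z$, so that $\varphi_0'=\sin\varphi_0=\sech z$ and $\cos\varphi_0=-\tanh z$. Put $\psi=\varphi-\varphi_0$ and
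\[
\cR=b^{-1/2}(1+Y).
\]

\begin{lem}\label{lem:kink}
Suppose that $G\le M$ and $|P|\le M$ at some time, and that $b$ is large depending on $M$. Then, with constants depending on $M$,
\begin{equation}\label{kink}
\|\psi\|_{H^1(dz)}\le C\min\{b^{-1/2},\,b^{-1}\cR\}.
\end{equation}
Consequently, for every $\chi\in H^1(\R/\Z)$,
\begin{equation}\label{errors}
\Big|\int\chi\,d\nu-\chi(0)\Big|\le Cb^{-1/2}\|\chi\|_{H^1},\qquad b\int\zeta^2dz+\Big|W-\frac12L^2-\frac12\int P_x^2\,dx\Big|\le C\cR .
\end{equation}
\end{lem}

\begin{proof}
The function $\psi$ is odd, so we work on $[0,\pi b]$. By \eqref{Gdef}, $\|\zeta\|_{L^2}\le Cb^{-1/2}$. We have $\psi(0)=0$ and
\[
\psi_z=(-\tanh z+\epsilon(z))\psi+\zeta,\qquad |\epsilon|\le|\psi|/2 .
\]
As long as $|\psi|\le1$, it follows that $|\psi(z)|\le2\int_0^ze^{-(z-z')/2}|\zeta(z')|dz'$. So $|\psi|\le Cb^{-1/2}$ on the whole interval. Young's inequality and the equation then give the first bound in \eqref{kink}.

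For the second bound, we write the equation for $\varphi$ in \eqref{system} as
\[
-\psi_{zz}+(1-2\sech^2z)\psi+O(\psi^2)=(\log f)_z\varphi_z-\frac{\varphi_t}{4\pi^2b},
\]
with $\psi(0)=0$ and $\psi(\pi b)=O(e^{-\pi b})$. The function $\tanh z$ is a positive solution of $-\chi''-2\sech^2z\,\chi=0$ on $(0,\infty)$. Hence $\int(\chi_z^2-2\sech^2z\,\chi^2)\ge0$ on $H_0^1(0,\infty)$, and the linear operator on the left is coercive on $H^1_0$, uniformly in $b$. We test with $\psi-\psi(\pi b)z/(\pi b)$ and absorb the quadratic term by the first bound. This gives
\[
\|\psi\|_{H^1}\le C\big(\|(\log f)_z\varphi_z\|_{L^1(dz)}+b^{-1}\|\varphi_t\|_{L^2(dz)}+e^{-b}\big).
\]
Here $|(\log f)_z|\le Cb^{-1}|p_z|$, $\|p_z\|_{L^2(dz)}\le Cb^{-1/2}$, $\|\varphi_z\|_{L^2(dz)}\le C$ and $\|\varphi_t\|_{L^2(dz)}^2\le2\pi b\,\T^2$. So the right side is at most $Cb^{-3/2}(1+Y)$, which proves \eqref{kink}.

By the first bound, $\nu$ differs from $\frac12\sech^2z\,dz$ by at most $Cb^{-1/2}$ in total variation. Since $|\chi(x)-\chi(0)|\le|x|^{1/2}\|\chi_x\|_{L^2}$, the first estimate in \eqref{errors} follows. The second follows from \eqref{kink}, because $\|\zeta\|_{L^2}\le C\|\psi\|_{H^1}$ and $\varphi_z^2-\sin^2\varphi=\zeta(\zeta+2\sin\varphi)$.
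\end{proof}

\subsection{Stability of the parabola}
Let $\xi=P-P_*$. Its norms are taken with respect to $dx$.

\begin{lem}\label{lem:stable}
There are $\epsilon,c_1>0$ and $C$, depending only on $\lambda$, such that if $G\le G_*+1$, $\|\xi\|_{L^2}\le\epsilon$ and $b$ is large, then \eqref{kink} and \eqref{errors} hold, and
\begin{gather}
\frac d{d\sigma}\|\xi\|_{L^2}^2\le-c_1\|\xi\|_{H^1}^2+C\cR,\label{decay}\\
|G-G_*|+|W-cv|\le C\big(\|\xi\|_{H^1}+\cR\big).\label{close}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{Gdef}, $\|\xi_x\|_{L^2}\le C$. So $\|\xi\|_{L^\infty}\le C\epsilon^{1/2}$, and Lemma \ref{lem:kink} applies. Let $\bar\xi=\int\xi\,dx$ and $\xi_0=\xi(0)$, and put $\xi_1=\xi_0-\bar\xi$. Then $|\xi_1|\le\|\xi_x\|_{L^2}$. By \eqref{Pstar}, $\int P_*'\xi_x\,dx=v\xi_1$. Hence \eqref{errors} gives
\[
W=cv+v\xi_1+\tfrac12\|\xi_x\|_{L^2}^2+O(\cR).
\]
This, \eqref{Gdef} and \eqref{errors} imply \eqref{close}.

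Next we multiply \eqref{Peq} by $\xi$, integrate, and use \eqref{errors} with $\chi=e^{-cP}\xi$. We obtain
\begin{align*}
\frac12\frac d{d\sigma}\|\xi\|_{L^2}^2&=-\|\xi_x\|_{L^2}^2-v\xi_1+ve^{-c\xi_0}\xi_0-\frac Wc\,\bar\xi+O(\cR)\\
&=-\Big(1+\frac{\bar\xi}{2c}\Big)\|\xi_x\|_{L^2}^2-v(1-e^{-c\xi_0})\xi_0-\frac vc\,\xi_1\bar\xi+O(\cR).
\end{align*}
For small $\epsilon$ we have $|\bar\xi|\le c/2$ and $(1-e^{-c\xi_0})\xi_0\ge\frac c2\xi_0^2$. Moreover, by \eqref{constants},
\[
\frac vc|\xi_1\bar\xi|\le\frac{cv}4\xi_0^2+\Big(\frac v{c^3}+\frac vc\Big)\xi_1^2\le\frac{cv}4\xi_0^2+\frac14\|\xi_x\|_{L^2}^2 .
\]
So the right side is at most $-\frac12\|\xi_x\|_{L^2}^2-\frac{cv}4\xi_0^2+C\cR$, which proves \eqref{decay}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:counter}}]
We take $b(0)=b_0$ large. In Step 1, $o(1)$ refers to $b_0\to\infty$. Choose smooth initial data with the required symmetries, such that $\|\xi\|_{H^1}=o(1)$ and $\|\psi\|_{H^1(dz)}=O(e^{-b_0})$. For $P$ this is a smoothing of $P_*$. For $\varphi$ it is obtained by cutting off $\varphi_0$ to the constants $0$ and $\pi$ near $x=\mp\frac12$. Then $p>1/\eta$ and $G(0)=G_*+o(1)$.

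\medskip\noindent\textbf{Step 1: The solution stays near the parabola.} Consider the maximal time interval on which
\begin{equation}\label{boot}
G\le G_*+1,\qquad \|\xi\|_{L^2}\le\epsilon,\qquad b\ge b_0/2 .
\end{equation}
On it, \eqref{Geq} and $G\ge0$ show that $G_\sigma\le C$, and that $\int Y^2d\sigma\le C$ over every $\sigma$-interval of length at most one. By \eqref{errors}, $W\ge\frac12L^2-C\cR$. So for $\sigma'\le\sigma$,
\[
\log\frac{b(\sigma)}{b(\sigma')}\ge\frac{L^2}2(\sigma-\sigma')-Cb_0^{-1/2}(1+\sigma-\sigma').
\]
For large $b_0$ it follows that
\begin{equation}\label{growth}
b(\sigma)\ge\tfrac34\,b(\sigma')\,e^{L^2(\sigma-\sigma')/4},\qquad\text{and hence}\qquad \int\cR\,d\sigma\le Cb_0^{-1/2}.
\end{equation}
Now \eqref{decay} gives
\begin{equation}\label{integrable}
\sup\|\xi\|_{L^2}^2+\int\|\xi\|_{H^1}^2\,d\sigma=o(1).
\end{equation}
By \eqref{close}, the integral of $|G-G_*|$ over every $\sigma$-interval of length at most one is uniformly $o(1)$. Together with $G_\sigma\le C$ and $G(0)=G_*+o(1)$, this gives $G\le G_*+o(1)$.

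Thus all three inequalities in \eqref{boot} are strictly improved once $b_0$ is large. We fix such a $b_0$. Then \eqref{boot} holds for all $t\ge0$. Also $\sigma\to\infty$ as $t\to\infty$. Otherwise $\int W d\sigma$, and hence $b$, would be bounded by \eqref{close} and \eqref{growth}, and then $\sigma=\int dt/b$ would diverge.

\medskip\noindent\textbf{Step 2: Convergence.} By \eqref{integrable}, the function $\|\xi\|_{L^2}^2$ is integrable in $\sigma$. By \eqref{decay} and \eqref{growth}, its derivative is bounded above by an integrable function. So it tends to zero. Since $\|\xi\|_{H^1}$ is bounded, $P\to P_*$ uniformly.

By \eqref{close}, \eqref{growth} and \eqref{integrable},
\[
\int_{\sigma-1}^{\sigma+1}\big(|G-G_*|+|W-cv|\big)d\sigma'\to0 .
\]
As $G_\sigma\le C$, we get $G\to G_*$. In particular $E_\infty=4\pi$ and $e=G/b$. We also get $b(\sigma-l)/b(\sigma)\to e^{-cvl}$ for each fixed $l\ge0$. By \eqref{growth} and dominated convergence,
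\[
t\rho^2=\frac tb=\int_0^\sigma\frac{b(\sigma-l)}{b(\sigma)}\,dl\to\frac1{cv},\qquad t\,e=\frac{Gt}b\to\frac{cv+v/c}{cv}=\lambda .
\]
This proves (1).

\medskip\noindent\textbf{Step 3: The limit of the image.} Let $t_n\to\infty$, and pass to a subsequence along which $p(0,t_n)\to\vartheta_0$ modulo $2\pi$. Since $p=\frac1c\log b+P_*+o(1)\to\infty$, the $\Sigma\times\R/L\Z$ component of $u(t_n)$ converges uniformly to the closed curve
\[
\Gamma_0(x):\qquad \vartheta=\vartheta_0-\frac v2\,x(1-x),\quad r=0,\quad q=Lx,\qquad 0\le x\le1 .
\]
By \eqref{kink}, $\varphi-\varphi_0\to0$ uniformly and in $H^1(dz)$. The map $(z,y)\mapsto(\sin\varphi_0(z)e^{2\pi iy},\cos\varphi_0(z))$ is a conformal parametrization of the sphere minus its poles. Therefore one bubble forms at $x=0$, namely the double covering $\omega:S^2\to\{\Gamma_0(0)\}\times\RP^2$. Its energy is $4\pi=E_\infty$, so there is no other bubble. Let $o\in\RP^2$ be the image of the poles. The images $u(t_n)(T^2)$ converge to $\omega(S^2)\cup\Gamma$, where $\Gamma=\Gamma_0([0,1])\times\{o\}$.

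The arc $\Gamma$ lies in the torus $\{r=0\}\times(\R/L\Z)\times\{o\}$. This torus is totally geodesic in $N$ and carries the flat metric $d\vartheta^2+dq^2$. In it $\Gamma$ is a parabola, with curvature
\[
\frac{Lv}{\big(L^2+v^2(x-\frac12)^2\big)^{3/2}}>0 .
\]
For $0<x<1$ we have $q\ne0$ in $\R/L\Z$, so these points of $\Gamma$ do not lie on the bubble. This proves (2). The last assertion of the theorem follows by taking $\eta$ small.
\end{proof}

\end{document}
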